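\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\cN}{\mathcal N}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Weighted bounds for spherical maximal operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The problem of describing the weights for the spherical maximal operator is studied. In dimension $n\ge3$ and for $p>(n-1)/(n-2)$, the norm of an arbitrary non-negative matrix is realized, up to constants, as a one-weight norm of this operator. The same weight works for every set of radii containing $1$. Consequently weak type does not imply strong type, the class of weights is not open in $p$, and Sawyer's testing condition is insufficient even when imposed on all measurable sets. A single-scale testing condition does characterize the weights up to an arbitrarily small power. That characterization fails if the test sets are restricted to cubes, shells, or other sets of bounded complexity.
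\end{abstract}

\maketitle

\section{Introduction}

Fix $1<p<\infty$. Let $w$ be a weight on $\R^n$ whose dual weight $\sigma=w^{1-p'}$ is locally integrable. By Muckenhoupt's theorem \cite{Mu}, the Hardy--Littlewood maximal operator $M$ is bounded on $L^p(w)$ precisely when
$$[w]_{A_p}=\sup_Q\frac{w(Q)}{|Q|}\Big(\frac{\sigma(Q)}{|Q|}\Big)^{p-1}<\infty .$$
The weak-type inequality leads to the same weights, and each of them also works for some smaller exponent.

For the Riesz potentials, Sawyer \cite{Saw1,Saw2} proved that a two-weight inequality and its dual need only be tested on cubes. Lacey, Moen, P\'erez and Torres \cite{LMPT} derived their sharp bounds from a consequence of this: the strong norm is comparable to the sum of the weak norms of the operator and of its adjoint. They asked whether the corresponding estimate
\begin{equation}\label{principle}
\|T\|_{L^p(w)\to L^p(w)}\approx \|T\|_{L^p(w)\to L^{p,\infty}(w)}+\|T^*\|_{L^{p'}(\sigma)\to L^{p',\infty}(\sigma)}
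\end{equation}
holds for singular integrals. Much of that program has since been carried out. Hyt\"onen \cite{Hy} proved the $A_2$ theorem, and testing theorems are now available for the Hilbert transform \cite{La1,LSSU} and the Riesz transform \cite{T1}.

Far less is known when the kernel is a singular measure. The basic examples are
$$S_tf(x)=\int_{\mathbb S^{n-1}}f(x+t\omega)\,d\omega,\qquad S_Ef=\sup_{t\in E}S_t|f|,\qquad S_*=S_{(0,\infty)},$$
where $d\omega$ is normalized surface measure and $E\subset(0,\infty)$. Stein \cite{St} and Bourgain \cite{Bo} showed that $S_*$ is bounded on $L^p$ for $p>n/(n-1)$. Duoandikoetxea and Vega \cite{DV} treated power weights and small powers of Muckenhoupt weights, and Lacey \cite{La2} obtained further weights from sparse bounds. Fraccaroli, Roos and Seeger \cite{FRS} recently studied power weights for general $E$. They point out that the characterization of general weights is open for every choice of $E$.

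Our main result, Theorem \ref{universal}, shows that no characterization of the classical kind exists. The one-weight problem for spherical means contains the two-weight problem for every non-negative matrix. We also determine what can be saved if one gives up a small power of the weight.

\section{Description of the main results}

All sets are Borel, and test functions are non-negative and Borel. For $T=S_E$ let $\cN_s(T,w)$ be the best constant in
\begin{equation}\label{form}
\int T(g\sigma)\,h\,w\,dx\le \cN\,\|g\|_{L^p(\sigma)}\|h\|_{L^{p'}(w)} .
\end{equation}
This is the norm of $T$ on $L^p(w)$. Let $\cN_w(T,w)$ be the best constant when $h$ is an indicator function. It is comparable to the weak-type norm. Let $\cN_t(T,w)$ be the best constant when $g$ is an indicator function, that is,
$$\cN_t(T,w)=\sup_F\sigma(F)^{-1/p}\|T(\sigma\chi_F)\|_{L^p(w)} .$$
This is Sawyer's testing constant with cubes replaced by all sets. For $T=S_1$ it is comparable to the last term of \eqref{principle}.

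A \emph{weighted matrix} $K$ is a matrix $(K_{ij})$ with non-negative entries, together with positive masses $\mu_i$ and $\nu_j$. We define $\cN_s(K)$, $\cN_w(K)$ and $\cN_t(K)$ in the same way from
$$K(g,h):=\sum_{i,j}K_{ij}\,g_jh_i\,\mu_i\nu_j\le \cN\,\|g\|_{\ell^p(\nu)}\|h\|_{\ell^{p'}(\mu)} .$$

\begin{thm}\label{universal}
Let $n\ge3$ and $\frac{n-1}{n-2}<p<\infty$. There is $C=C(n,p)$ with the following property. For every finite weighted matrix $K$ there is a weight $w$ with $[w]_{A_p}\le C$ such that
$$C^{-1}\big(1+\cN_\bullet(K)\big)\le \cN_\bullet(S_E,w)\le C\big(1+\cN_\bullet(K)\big)$$
for each of the three constants $\cN_\bullet$ and every $E\subset(0,\infty)$ containing $1$.
\end{thm}

Thus a single weight serves for one spherical mean, for the lacunary maximal operator and for the full one.

\begin{cor}\label{failures}
Let $n$ and $p$ be as in Theorem \ref{universal}.
\begin{enumerate}
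\item There is $w\in A_p$ such that $\cN_w(S_*,w)$ and $\cN_t(S_*,w)$ are finite, but $S_1$ is unbounded on $L^p(w)$. In particular \eqref{principle} fails for $S_1$.
\item There is $w\in A_p$ such that $S_*$ is bounded on $L^p(w)$, but $S_1$ is unbounded on $L^{p_1}(w)$ for all $1\le p_1<p$ and on $L^p(w^\theta)$ for all $\theta>1$.
\end{enumerate}
\end{cor}

Testing on all sets does suffice after a small loss, and one scale at a time is enough. Put
$$[w]_{\mathcal S_p}=\sup_{R>0}\ \sup_{F,G}\ \frac{1}{\sigma(F)^{1/p}w(G)^{1/p'}}\int_G S_{[R,2R]}(\sigma\chi_F)\,w\,dx .$$
Clearly $[w]_{\mathcal S_p}\le\cN_s(S_*,w)$.

\begin{thm}\label{positive}
Let $n\ge2$ and $\frac n{n-1}<p<\infty$. If $[w]_{\mathcal S_p}<\infty$, then $S_*$ is bounded on $L^p(w^\theta)$ for every $0<\theta<1$.
\end{thm}

The proof combines known techniques. One might hope that, with such a loss allowed, a list of simple test sets would do. Let $\mathcal F_D$ be the class of sets that meet every line in at most $D$ intervals. For suitable $D$ it contains all convex sets, all spherical shells, and all semialgebraic sets of a given complexity.

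\begin{thm}\label{simple}
Let $n$ and $p$ be as in Theorem \ref{universal}. There are $\theta_0<1$ and $w\in A_p$ such that, for every $D$,
$$\|S_*(\sigma\chi_F)\|_{L^p(w)}\le C_D\,\sigma(F)^{1/p},\qquad F\in\mathcal F_D,$$
while $S_1$ is unbounded on $L^p(w^\theta)$ for all $\theta_0\le\theta\le1$.
\end{thm}

\begin{remk}
These results fall short of settling the problem in all cases. The negative results leave open the plane and the range $\frac n{n-1}<p\le\frac{n-1}{n-2}$, because we use the spherical maximal theorem in hyperplanes. They also do not exclude abstract criteria valid for general positive operators, such as Schur's test and the factorization theorems of \cite{Ja}.
\end{remk}

The geometric idea is that unit spheres whose centers are close together and collinear nearly coincide along an equator. A configuration of points and lines therefore gives a configuration of spheres and equatorial bands with the same incidences. We make $w$ large near the centers and $\sigma$ large near the bands.

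Section \ref{prelim} collects the estimates for spherical means that we need. Section \ref{suff} contains the proof of Theorem \ref{positive}. In Section \ref{lines} we replace a matrix by a configuration of points and lines, and in Section \ref{weights} we turn the configuration into a weight, which proves Theorem \ref{universal}. The examples for Corollary \ref{failures} and Theorem \ref{simple} are in Section \ref{examples}.

\section{Estimates for spherical means}\label{prelim}

Implicit constants, and positive constants denoted $c,c_0,\dots$, depend only on $n$ and $p$ unless stated otherwise. We write $\av f_{r,B}=(|B|^{-1}\int_B|f|^r)^{1/r}$. Maximal operators are linearized whenever we interpolate.

Let $P_j$ be a Littlewood--Paley projection to frequencies of size $2^j$. For $j\ge1$ and $s\in\Z$ put
$$T_{j,s}f=\sup_{2^s\le t\le2^{s+1}}|S_tP_{j-s}f| .$$
For $\frac n{n-1}<p<\infty$ the proofs of the spherical maximal theorem (see \cite{Bo,MSS} and \cite[Ch.~XI]{St2}) give
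\begin{gather}
S_*f\lesssim Mf+\sum_{j\ge1}\sup_sT_{j,s}f\quad(f\ge0),\qquad T_{j,s}f\lesssim 2^jMf,\label{LP1}\\
\big\|\sup_sT_{j,s}f\big\|_p\lesssim2^{-cj}\|f\|_p .\label{LP2}
\end{gather}

Call a weight $u$ \emph{good} if $S_*$ is bounded on $L^p(u)$.

\begin{lem}\label{good}
Let $\frac n{n-1}<p<\infty$.
\begin{enumerate}
\item For fixed $0<a<n-1$, the weights $(1+|x-z|/\ep)^{-a}$ are good and belong to $A_1$, uniformly in $z$ and $\ep$.
\item There is $0<b\le1/4$ with the following property. If $\Gamma$ is a subset of a unit sphere and $v=(1+\operatorname{dist}(\cdot,\Gamma)/\ep)^{-b}$, then $v\in A_1$ and $v^{1-p}$ is good, uniformly in $\Gamma$ and $\ep$.
\item If the weights $u_i$ are uniformly good, then $\sum u_i$ is good. If the weights $v_i^{1-p}$ are uniformly good, then $(\sum v_i)^{1-p}$ is good. In both cases the bound does not increase.
\end{enumerate}
\end{lem}

\begin{proof}
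(1) By \cite{DV}, $|x|^\alpha$ is good for $1-n<\alpha<p(n-1)-n$. The minimum of two good weights is good, as one sees by splitting $f$ according to which weight is smaller. The $A_1$ property is standard.

(2) Interpolation with change of measure between the pointwise bound for $T_{j,s}$ and \eqref{LP2} gives $\theta_1=\theta_1(n,p)>0$ such that $u^\theta$ is good for all $u\in A_p$ and $0<\theta\le\theta_1$. The bound depends on $u$ only through $[u]_{A_p}$. The $t$-neighborhood of $\Gamma$ meets a ball of radius $R\ge t$ in measure $O(tR^{n-1})$. Hence $v_0=(1+\operatorname{dist}(\cdot,\Gamma)/\ep)^{-1/2}$ belongs to $A_1$ uniformly. Take $u=v_0^{1-p}$ and $2b\le\theta_1$.

(3) The first claim is clear. The second follows from H\"older's inequality:
$$\Big(\sum_iS_*(gv_i)\Big)^p\Big(\sum_iv_i\Big)^{1-p}\le\sum_iS_*(gv_i)^p\,v_i^{1-p}.\qedhere$$
\end{proof}

The next estimate belongs to the critical power weight $|x|^{1-m}$ in $\R^m$. We need it with no loss in the radius and with a small gain of integrability.

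\begin{lem}\label{local}
Let $m\ge2$ and $\frac m{m-1}<p<\infty$. There are $1<r_0<p<q$ such that, for every ball $B\subset\R^m$ of radius $d\le1$,
$$\av{S_{[1/2,2]}f}_{q,B}\lesssim d^{-1/r_0}\|f\|_{L^{r_0}(\R^m)} .$$
\end{lem}

\begin{proof}
Cut $f$ into shells of thickness $d$ concentric with $B$. A sphere centered in $B$ meets $O(1)$ shells, and the radii that reach a given shell lie in an interval of length $O(d)$. Since $\ell^{r_0}\subset\ell^q$, it suffices to treat the supremum over an interval $J\subset[1/2,2]$ of length comparable to $d$.

Write $f=\sum_{j\ge0}f_j$, where $f_j$ has frequencies of size $\lambda=2^j/d$ for $j\ge1$, and $f_0$ contains the lower frequencies. Let $T_jf=\sup_{t\in J}|S_tf_j|$. The kernel of $f\mapsto S_tf_j$ is $O(\lambda(1+\lambda||y|-t|)^{-m-1})$, so
\begin{equation}\label{infty}
\|T_jf\|_\infty\lesssim d^{-1/r}2^{j/r}\|f\|_r,\qquad1\le r\le\infty .
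\end{equation}
For $j\ge1$, Plancherel's theorem and Sobolev's inequality on $J$ give $\|T_jf\|_2^2\lesssim\lambda d\cdot\lambda^{1-m}\|f\|_2^2$. Hence
$$\av{T_jf}_{2,B}\lesssim d^{-1/2}2^{-j(m-2)/2}\|f\|_2 .$$
If $m\ge3$, interpolation with the cases $r=1,\infty$ of \eqref{infty} yields
\begin{equation}\label{decay}
\av{T_jf}_{r,B}\lesssim d^{-1/r}2^{-cj}\|f\|_r
\end{equation}
for all $r$ in a neighborhood of $p$.

If $m=2$, the same conclusion follows once \eqref{decay} is known for $r=6$. Use the asymptotics of the Fourier transform of arc length, and expand the amplitudes in a Fourier series in $t$. This reduces $S_tf_j$ to $\lambda^{-1/2}u$, where $u=e^{\pm it\sqrt{-\Delta}}g$, the function $g$ has frequencies of size $\lambda$, and $\|g\|_6\lesssim\|f\|_6$.

Let $\psi$ be a Schwartz function adapted to $B\times J$, with $|\psi|\ge1$ there and with spectrum in $B(0,1/d)$. Split $u=\sum u_\nu$ smoothly into $O(2^{j/2})$ frequency sectors of aperture $2^{-j/2}$. The $\ell^2$ decoupling theorem for the cone in $\R^3$ \cite[Theorem 1.2]{BD} gives, for every $\tau>0$,
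$$\|\psi u\|_6\le C_\tau2^{j\tau}\Big(\sum_\nu\|\psi u_\nu\|_6^2\Big)^{1/2}\lesssim C_\tau2^{j(\tau+1/6)}\Big(\sum_\nu\|\psi u_\nu\|_6^6\Big)^{1/6}.$$
By Plancherel's theorem, $\sum_\nu\|\psi u_\nu\|_2^2\lesssim d\|g\|_2^2$. Each sector consists of $O(d^{-1/2})$ sectors of aperture $\lambda^{-1/2}$. On each of these the wave kernel has $L^1$ norm bounded by a power of $1+|t|$, and $\psi$ absorbs this growth. So $\|\psi u_\nu\|_\infty\lesssim d^{-1/2}\|g\|_\infty$. By interpolation, the $\ell^6$ sum above is $O(d^{-1/6}\|g\|_6)$. The same applies to $\lambda^{-1}\partial_tu$. Sobolev's inequality on $J$ now gives
$$\av{T_jf}_{6,B}\lesssim C_\tau d^{-1/3}\lambda^{-1/2+1/6}2^{j(\tau+1/6)}d^{-1/6}\|f\|_6=C_\tau d^{-1/6}2^{j(\tau-1/6)}\|f\|_6 ,$$
as required.

Finally, interpolate \eqref{decay} with \eqref{infty}, giving the latter a small fixed weight $\vartheta$. The resulting bounds from $L^r$ to $L^{r/(1-\vartheta)}$ are summable in $j$. Choose $r_0<p$ so close to $p$ that $q=r_0/(1-\vartheta)>p$.
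\end{proof}

Now let $n$ and $p$ be as in Theorem \ref{universal}, and take $r_0,q$ from Lemma \ref{local} with $m=n-1$. Given a unit vector $v$, write $y=(y',y\cdot v)$ and $R_u=\{y':(y',u)\in R\}$.

\begin{lem}\label{band}
Fix $r_0<r<p$. Let $\de\le1/100$, let $R\subset\{|y\cdot v|\le2\de,\ ||y|-1|\le1/10\}$, and let $B\subset B(0,1/10)$ be a ball of radius $d$. Then
$$\av{S_*(g\chi_R)}_{q,B}\lesssim\kappa^{1-r_0/r}\,\de^{1/r'}d^{-1/r}\|g\chi_R\|_r,$$
where $\kappa=\sup_{x\in B}\sup_u S_{[1/2,2]}\chi_{R_u}(x')\le1$ is computed in $\R^{n-1}$.
\end{lem}

\begin{proof}
Only radii in $[0.8,1.2]$ matter. Slicing the sphere by the hyperplanes $y\cdot v=u$ gives
$$S_*(g\chi_R)(x)\lesssim\int_{|u|\le2\de}S_{[1/2,2]}\big(g(\cdot,u)\chi_{R_u}\big)(x')\,du .$$
By H\"older's inequality the integrand is at most
$$\kappa^{1-r_0/r}\,\big[S_{[1/2,2]}\big(g(\cdot,u)^{r/r_0}\chi_{R_u}\big)(x')\big]^{r_0/r}.$$
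Apply Minkowski's inequality, Lemma \ref{local}, and H\"older's inequality in $u$.
\end{proof}

\section{Proof of the characterization up to a small power}\label{suff}

\begin{proof}[Proof of Theorem \ref{positive}]
In this proof constants may depend on $[w]_{\mathcal S_p}$ and $\theta$.

Let $B,B'$ be balls of radius $R/4$ whose centers are $3R/2$ apart. Averaging in $t$ shows that $S_{[R,2R]}(\sigma\chi_{B'})\gtrsim R^{-n}\sigma(B')$ on $B$. Thus $w(B)^{1/p}\sigma(B')^{1/p'}\lesssim R^n$, and the same holds with the balls exchanged. Multiply the two inequalities and use $w(B')^{1/p}\sigma(B')^{1/p'}\ge|B'|$. This gives $w\in A_p$.

Next let $\Omega_k=\{2^k\le w<2^{k+1}\}$ and $S^{kl}f=\chi_{\Omega_k}S_{[R,2R]}(f\chi_{\Omega_l})$. The hypothesis implies
$$\int_GS^{kl}\chi_F\lesssim2^{(l-k)/p}|F|^{1/p}|G|^{1/p'} .$$
Fix $\theta<\theta'<1$. Take geometric means of this estimate with the unweighted bounds at two exponents on either side of $p$. We obtain restricted weak-type bounds with constant $C2^{\theta'(l-k)/p}$ at two exponents $p_-<p<p_+$. By real interpolation and the unweighted theorem,
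$$\|S^{kl}\|_{L^p\to L^p}\lesssim\min\{1,2^{\theta'(l-k)/p}\}.$$
After multiplication by $2^{\theta(k-l)/p}$ this is summable in $k-l$. Hence, for every $0<\theta<1$, the operator $S_{[R,2R]}$ is bounded on $L^p(w^\theta)$ uniformly in $R$.

Since $T_{j,s}f\lesssim S_{[2^s,2^{s+1}]}(Mf)$, the operators $T_{j,s}$ are uniformly bounded on $L^p(w^{\theta'})$. Interpolating with \eqref{LP2}, we find that their norms on $X=L^p(w^\theta)$ are $O(2^{-cj})$.

To sum the scales we use the bootstrapping argument of \cite{NSW}, in a form usually attributed to M.~Christ. Let $\Lambda<\infty$ be the norm of $S_{[2^{-N},2^{N+1}]}$ on $X$. The map
$$(h_s)_{|s|\le N}\mapsto(T_{j,s}h_s)_{|s|\le N}$$
has norm $O(2^{-cj})$ on $X(\ell^p)$. By positivity it has norm $O(\Lambda)$ on $X(\ell^\infty)$. If $p<2$, its norm on $X(\ell^2)$ is therefore $O(2^{-cjp/2}\Lambda^{1-p/2})$. Apply this to slightly enlarged Littlewood--Paley pieces of $f$, and use \eqref{LP1} and the weighted square function estimate. The result is $\Lambda\lesssim1+\Lambda^{1-p/2}$. If $p\ge2$, the inclusion $\ell^2\subset\ell^p$ gives $\Lambda\lesssim1$ directly. Let $N\to\infty$.
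\end{proof}

\section{From matrices to points and lines}\label{lines}

A \emph{configuration} is a finite family $\mathcal P$ of points $x_i$ with masses $\mu_i$, together with a finite family $\mathcal L$ of lines $e$ with masses $\nu_e$. Its incidence matrix $\mathbf I$ has entry $1$ if $x_i\in e$ and $0$ otherwise.

\begin{lem}\label{cover}
Let $K$ be a finite weighted matrix and $H$ a finitely generated abelian group. Let $c_{ij}\ge0$ be finitely supported functions on $H$ with $\sum_Hc_{ij}=K_{ij}$. Define
$$\widetilde K_{(i,\alpha),(j,\beta)}=c_{ij}(\beta-\alpha),\qquad\alpha,\beta\in H,$$
with masses $\mu_i$ and $\nu_j$. Then $\cN_\bullet(\widetilde K)=\cN_\bullet(K)$ for each of the three constants.
\end{lem}

\begin{proof}
For the lower bound, multiply test functions for $K$ by the indicator of a large box in $H$.

For the upper bound, let $g_j^*(m)$ and $h_i^*(m)$, $m\ge1$, be the decreasing rearrangements of $g(j,\cdot)$ and $h(i,\cdot)$. They take only the values $0$ and $1$ if the original functions do. By the rearrangement inequality,
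$$\widetilde K(g,h)\le\sum_mK\big(g^*(m),h^*(m)\big)\le\cN_\bullet(K)\sum_m\|g^*(m)\|_{\ell^p(\nu)}\|h^*(m)\|_{\ell^{p'}(\mu)} .$$
Now apply H\"older's inequality in $m$.
\end{proof}

\begin{prop}\label{incidence}
For every finite weighted matrix $K$ there is a planar configuration with $1+\cN_\bullet(\mathbf I)\approx1+\cN_\bullet(K)$ for all three constants.
\end{prop}

\begin{proof}
Increase the entries slightly to make them positive and rational. Multiplying the entries by $A$ and the masses $\mu_i$ by $A^{-p}$ changes none of the constants. So we may assume that the entries are integers with $2\le K_{ij}\le N$.

Apply Lemma \ref{cover} with $H=\Z/N\Z$ and $c_{ij}$ the indicator of $\{0,\dots,K_{ij}-1\}$. This reduces us to the adjacency matrix of a finite, simple, connected bipartite graph. We again call its two kinds of vertices $i$ and $j$.

Let $\mathcal E$ be its set of edges, and let $o$ be a fixed vertex. Define a homomorphism $\partial$ from $\Z^{\mathcal E}$ to the free abelian group on the vertices by $\partial[ij]=[j]-[i]$. For each vertex $v$, the set
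$$H_v=\{\alpha:\partial\alpha=[v]-[o]\}$$
is a coset of $\ker\partial$, by connectedness. Join $\alpha\in H_i$ to $\beta\in H_j$ when $ij$ is an edge and $\beta-\alpha=[ij]$. By Lemma \ref{cover}, this infinite graph has the same three constants.

We claim that it is an incidence graph. Choose algebraically independent real numbers $t_k$, $k\in\mathcal E$, and $\tau_j$. Let $j(k)$ be the $j$-endpoint of the edge $k$, and put
$$\pi(\alpha)=\sum_k\alpha_kt_k\,(1,\tau_{j(k)})\in\R^2 .$$
Represent $\alpha\in H_i$ by the point $\pi(\alpha)$, and $\beta\in H_j$ by the line $\pi(\beta)+\R(1,\tau_j)$. The point lies on the line if and only if
$$\sum_k(\beta_k-\alpha_k)\,t_k(\tau_{j(k)}-\tau_j)=0,$$
that is, if and only if $\beta-\alpha$ is supported on the edges at $j$. The graph is simple and $\partial(\beta-\alpha)=[j]-[i]$. So this happens exactly when $ij$ is an edge and $\beta-\alpha=[ij]$, which proves the claim.

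A sufficiently large finite part of the graph retains at least half of each constant.
\end{proof}

\section{Construction of the weights}\label{weights}

Take a configuration in $\R^n$, scaled so that its points lie in the closed unit ball and its lines meet that ball. Let $d_0$ be the least distance from one of the points to a line not containing it, or $1$ if there is no such pair. Put
$$\mathcal Q=2+\mu(\mathcal P)+\nu(\mathcal L)+1/d_0 .$$

Take $b$ from Lemma \ref{good}. Choose $r\in(r_0,p)$ and then $\eta\in(0,1)$ so that
\begin{equation}\label{param}
\frac\eta p<\gamma:=\frac1r-\frac1p<\frac b{p'},\qquad\eta\Big(1+\frac3b\Big)\le\frac{p-1}2 .
\end{equation}
Let $a=n-1-\eta$. For $\de\le\mathcal Q^{-L_0}$, where $L_0=L_0(n,p)$ is large, set
$$\rho=\de^{3/b},\qquad\ep=\de\rho,\qquad\lambda_1=\ep^{1-n}\de^{p-1},\qquad\lambda_2=\de^{-2}.$$
These choices give the normalization
\begin{equation}\label{normal}
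(\lambda_1\ep^{n-1})^{1/p}(\lambda_2\de)^{1/p'}=1 .
\end{equation}

Let $v_e$ be a unit vector along $e$, and let $z_e$ be the point of $\rho e$ nearest to the origin. With $C_0$ a large absolute constant, define
\begin{gather*}
\Gamma_e=\{y:|y-z_e|=1,\ |y\cdot v_e|\le\de\},\\
R_{e,l}=\{y:\operatorname{dist}(y,\Gamma_e)\le C_02^l\ep\},\qquad B_{i,k}=B(\rho x_i,2^k\ep).
\end{gather*}
Here and below $k,l\ge0$ are restricted by $2^k\ep\le1/20$ and $C_02^l\ep\le\de$. Note that $|R_{e,l}|\approx\de2^l\ep$. The weight is
\begin{gather*}
w=UV^{1-p},\\
U=1+\lambda_1\sum_{i,k}\mu_i2^{-ka}\chi_{B_{i,k}},\qquad V=1+\lambda_2\sum_{e,l}\nu_e2^{-lb}\chi_{R_{e,l}} .
\end{gather*}
The function $U-1$ is supported in $B(0,1/10)$, and $V-1$ is supported in the shell $\Sigma=\{||y|-1|\le1/10\}$.

By \eqref{param}, $\lambda_1\ep^a\mu(\mathcal P)+\lambda_2\rho^b\nu(\mathcal L)\le\de^c$. The restrictions on $k$ and $l$ thus discard tails of size $O(\de^c)$, and
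\begin{equation}\label{tails}
\begin{split}
U&\approx1+\lambda_1\sum_i\mu_i\big(1+|x-\rho x_i|/\ep\big)^{-a},\\
V&\approx1+\lambda_2\sum_e\nu_e\big(1+\operatorname{dist}(x,\Gamma_e)/\ep\big)^{-b}.
\end{split}
\end{equation}
By Lemma \ref{good}, $U$ and $V^{1-p}$ are good and $U,V\in A_1$, all with uniform constants. In particular $[w]_{A_p}\lesssim1$.

Given $g$ and $h$, define
\begin{align*}
G_l(e)&=\big(\lambda_2\de\ep\,2^{l(1-b)}\big)^{1/p}\av g_{r,R_{e,l}},\\
H_k(i)&=\big(\lambda_1\ep^n2^{k(1+\eta)}\big)^{1/p'}\av h_{q',B_{i,k}} .
\end{align*}
Since $r<p$ and $q'<p'$, we have
\begin{equation}\label{GH}
\|G_l\|_{\ell^p(\nu)}\lesssim\|g\|_{L^p(\sigma)},\qquad\|H_k\|_{\ell^{p'}(\mu)}\lesssim\|h\|_{L^{p'}(w)} .
\end{equation}

\begin{prop}\label{upper}
We have
$$\int S_*(g\sigma)\,h\,w\lesssim\|g\|_{L^p(\sigma)}\|h\|_{L^{p'}(w)}+\sum_{k,l}2^{-c(k+l)}\,\mathbf I(G_l,H_k).$$
\end{prop}

\begin{proof}
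Write $g\sigma=f_0+f_1$ with $f_1=g(V-1)$. On $\Sigma$ we have $f_0=g$ and $U=1\le\sigma$. Off $\Sigma$ we have $w=U$. Hence $\|f_0\|_{L^p(U)}\le\|g\|_{L^p(\sigma)}$. Since $U$ is good and $w\le U$, the contribution of $f_0$ is bounded by the first term on the right.

Next, $w=V^{1-p}+(U-1)$ and $\|f_1\|_{L^p(V^{1-p})}\le\|g\|_{L^p(\sigma)}$. Since $V^{1-p}$ is good, it only remains to estimate
\begin{equation}\label{main}
\int S_*\big(g(V-1)\big)\,h\,(U-1).
\end{equation}
Expand $U-1$ and $V-1$, and apply Lemma \ref{band} to each pair $B_{i,k}$, $R_{e,l}$. With $\kappa=\kappa_{i,e,k,l}$ as in that lemma, \eqref{main} is at most a constant times
$$\sum_{i,e,k,l}\lambda_1\lambda_2\ep^n\de\,\mu_i\nu_e\,2^{k(1+\eta)-lb+(l-k)/r}\kappa^{1-r_0/r}\av g_{r,R_{e,l}}\av h_{q',B_{i,k}} .$$
By \eqref{normal} this equals
$$\sum_{k,l}2^{-k(\gamma-\eta/p)}\,2^{-l(b/p'-\gamma)}\sum_{i,e}\kappa^{1-r_0/r}G_l(e)H_k(i)\,\mu_i\nu_e .$$
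Both exponential factors decay, by \eqref{param}. For incident pairs we use $\kappa\le1$, which gives the sum in the statement.

Suppose now that $x_i\notin e$. We claim that
\begin{equation}\label{kappa}
\kappa\lesssim(2^{k+l}\de/d_0)^{1/2}.
\end{equation}
We may assume that $2^k\de\le d_0/2$. Then, for $x\in B_{i,k}$, the projections along $v_e$ satisfy $|x'-z_e'|\ge\rho d_0/2$. On a slice of $R_{e,l}$ the quantity $|y'-z_e'|^2$ stays in an interval of length $O(2^l\ep)$. For $y'=x'+t\omega$ this confines one coordinate of $\omega\in\mathbb S^{n-2}$ to an interval of length $O(2^l\de/d_0)$. This proves \eqref{kappa}.

Since also $\kappa\le1$, we may use a small power of \eqref{kappa} and still sum in $k$ and $l$. By \eqref{GH}, the non-incident pairs contribute at most
$$C\mathcal Q(\mathcal Q\de)^{c}\,\|g\|_{L^p(\sigma)}\|h\|_{L^{p'}(w)} .$$
This is acceptable when $L_0$ is large.
\end{proof}

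\begin{proof}[Proof of Theorem \ref{universal}]
Construct $w$ from the configuration given by Proposition \ref{incidence}. It suffices to prove that
$$1+\cN_\bullet(\mathbf I)\lesssim\cN_\bullet(S_1,w),\qquad\cN_\bullet(S_*,w)\lesssim1+\cN_\bullet(\mathbf I).$$
We use the following consequence of Chebyshev's inequality. On any measure space $(Y,m)$, if $0\le\varphi\le1$ and $1\le u<s$, then
\begin{equation}\label{layer}
\int_0^1m\{\varphi>t\}^{1/s}\,dt\le C_{u,s}\Big(\int\varphi^u\,dm\Big)^{1/s}.
\end{equation}

\emph{Upper bounds.} The bound for $\cN_s$ follows from Proposition \ref{upper} and \eqref{GH}. If $g=\chi_F$, then $G_l$ is a multiple of
$$\varphi(e)=\big(|F\cap R_{e,l}|/|R_{e,l}|\big)^{1/r}.$$
Write $\varphi$ as the integral of the indicators of its level sets, and apply \eqref{layer} with $(u,s)=(r,p)$. This gives
$$\mathbf I(G_l,H_k)\lesssim\cN_t(\mathbf I)\,\sigma(F)^{1/p}\|h\|_{L^{p'}(w)} .$$
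The argument for $\cN_w$ is the same, with $(u,s)=(q',p')$.

\emph{Lower bounds.} Let $x_i\in e$ and $x\in B_{i,0}$. Then $x-z_e=\tau v_e+O(\ep)$ with $|\tau|\le\rho$. If $|y-x|=1$ and $|y\cdot v_e|\le\de/2$, then
$$|y-z_e|^2=1+2(y-x)\cdot(x-z_e)+|x-z_e|^2=1+O(\ep).$$
So $y\in R_{e,0}$, provided that $C_0$ is large. Therefore
\begin{equation}\label{share}
S_1\chi_{R_{e,0}}\gtrsim\de\quad\text{on }B_{i,0}\text{ whenever }x_i\in e .
\end{equation}
Given sequences $(g_e)$ and $(h_i)$, put
$$g=\frac{\lambda_2}V\sum_e\nu_eg_e\chi_{R_{e,0}},\qquad h=\frac{\lambda_1}U\sum_i\mu_ih_i\chi_{B_{i,0}} .$$
By Jensen's inequality,
$$\|g\|_{L^p(\sigma)}^p\lesssim\lambda_2\de\ep\sum_e\nu_eg_e^p,\qquad\|h\|_{L^{p'}(w)}^{p'}\lesssim\lambda_1\ep^n\sum_i\mu_ih_i^{p'} .$$
By \eqref{share},
$$\int S_1(g\sigma)\,h\,w\gtrsim\lambda_1\lambda_2\ep^n\de\;\mathbf I\big((g_e),(h_i)\big).$$
In view of \eqref{normal}, this shows that $\cN_s(\mathbf I)\lesssim\cN_s(S_1,w)$.

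If $(g_e)$ is an indicator, then $0\le g\le1$ and $\int g\sigma\lesssim\lambda_2\de\ep\sum_e\nu_eg_e$. So \eqref{layer} with $u=1$ gives the bound for $\cN_t$. The bound for $\cN_w$ is symmetric. Finally, $\cN_\bullet(S_1,w)\gtrsim1$ because $w=1$ outside $B(0,2)$.
\end{proof}

\section{Examples}\label{examples}

We first explain how to combine weights $w_m=U_mV_m^{1-p}$, constructed as above with $\de_m\le2^{-m}$. Translate $w_m$ by $y_m$, keeping the same notation, so that the balls $B_m=B(y_m,3)$ are disjoint. Put
$$U=1+\sum_m(U_m-1),\qquad V=1+\sum_m(V_m-1),\qquad w=UV^{1-p}.$$
The tails discarded in \eqref{tails} are summable in $m$. So $U$ and $V^{1-p}$ are still good, and $w\in A_p$. As before, all upper bounds reduce to \eqref{main}, which is now a sum over pairs $m,m'$.

For $u>1$ close to $1$, H\"older's inequality gives
$$S_*(f\chi_{B_{m'}})\le(S_*|f|^u)^{1/u}(S_*\chi_{B_{m'}})^{1/u'}.$$
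Hence the norm of $S_*$ from $L^p(B_{m'})$ to $L^p(B_m)$ tends to zero as $|y_m-y_{m'}|\to\infty$. Each $U_m$ and $V_m$ is bounded. Choosing the $y_m$ sufficiently far apart, we obtain
\begin{equation}\label{glue}
\int S_*(g\sigma)\,h\,w\lesssim\|g\|_{L^p(\sigma)}\|h\|_{L^{p'}(w)}+\sum_m\int_{B_m}S_*(g\sigma\chi_{B_m})\,h\,w .
\end{equation}
By H\"older's inequality in $m$, uniform upper bounds for the $w_m$ pass to $w$. The lower bounds pass to $w$ too, since their test functions are supported in $B_m$, where $w=w_m$.

\begin{proof}[Proof of Corollary \ref{failures}]
(1) Let $\alpha=\max\{1/p,1/p'\}$. For $1\le i,j\le N$ put
$$K_{ij}=N^{-\alpha}2^{i+j},\qquad\mu_i=2^{-ip},\qquad\nu_j=2^{-jp'} .$$
This matrix has rank one, and $\cN_s(K)=N^{1-\alpha}$. Summing geometric series gives
$$\sum_{i\in G}2^i\mu_i\lesssim\mu(G)^{1/p'},\qquad\sum_{j\in F}2^j\nu_j\lesssim\nu(F)^{1/p}.$$
So $\cN_w(K)\lesssim N^{1/p'-\alpha}\le1$ and $\cN_t(K)\lesssim N^{1/p-\alpha}\le1$. Combine the corresponding weights for $N=1,2,\dots$.

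(2) Take one point on one line, both of mass $1$. Then $\cN_s(S_*,w)\lesssim1$ for all small $\de$. We have $V\approx\lambda_2$ on $R_{e,0}$ and $U\ge\lambda_1$ on $B_{i,0}$. Testing on $\chi_{R_{e,0}}$ and using \eqref{share}, we get
$$\|S_1\|_{L^{p_1}(w^\theta)\to L^{p_1}(w^\theta)}\gtrsim\de^{1-1/p_1}\big[\ep^{n-1}(\ep^{1-n}\de^{1-p})^\theta\big]^{1/p_1}.$$
As $\de\to0$, the right side tends to infinity if $\theta=1$ and $p_1<p$. It also does so if $p_1=p$ and $\theta>1$. Combine these weights along a sequence $\de_m\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{simple}]
We use Elekes's extremal example for the Szemer\'edi--Trotter theorem. The points are $\{1,\dots,N\}\times\{1,\dots,2N^2\}$. The lines have slopes in $\{1,\dots,N\}$ and intercepts in $\{1,\dots,N^2\}$. Scale the picture by $1/(3N^2)$. Let $\nu_e=1$ and $\mu_i=N^{-p(1-\beta)}$, where $\beta>0$ is small and will be chosen below. Take $\de=N^{-L}$ with $L=L(n,p)$ large.

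Each line contains $N$ points, and each point lies on at most $N$ lines. So $\cN_s(\mathbf I)\approx N^\beta$. Since $\de^C\le w\le\de^{-C}$, the norm of $S_1$ on $L^p(w^\theta)$ is at least $cN^{\beta/2}$ for $\theta_0\le\theta\le1$, where $\theta_0<1$ does not depend on $N$. We will combine these weights for $N=2^m$. By \eqref{glue} and Proposition \ref{upper}, it suffices to prove that
\begin{equation}\label{goal}
\sum_l2^{-cl}\|TG_l\|_{\ell^p(\mu)}\le C_D\,\sigma(F)^{1/p}
\end{equation}
when $g=\chi_F$ and $F\in\mathcal F_D$. Here $TG(i)=\sum_{e\ni x_i}G(e)$.

The terms with $2^l\ge N$ contribute $O(N^{\beta-c}\sigma(F)^{1/p})$. Fix $l$ with $2^l<N$, and put
$$\phi_e=\frac{|F\cap R_{e,l}|}{|R_{e,l}|},\qquad\Phi=\sum_e\phi_e .$$
We claim that
\begin{equation}\label{claim}
\Phi\lesssim DN+N\de^{1/4}\,\frac{\sigma(F)}{\lambda_2\de\ep}.
\end{equation}

Consider the $N^2$ lines with a given direction $v$. In polar coordinates $y=t\omega$, the corresponding sets $R_{e,l}$ satisfy
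$$\omega\in\Omega=\{|\omega\cdot v|\le3\de\},\qquad t=1+z_e\cdot\omega+O(2^l\ep).$$
Let $m(\omega)$ be the number of these $e$ for which $F\cap R_{e,l}$ meets the ray through $\omega$. The sum of their $\phi_e$ is at most a constant times the mean of $m$ over $\Omega$.

For $e\ne e'$ the vector $z_e-z_{e'}$ is orthogonal to $v$ and has length at least $c\rho N^{-3}$. So, outside a subset of $\Omega$ of relative measure at most $N^{-2}$, the numbers $z_e\cdot\omega$ are $\rho\de^{1/2}$-separated. The exceptional subset contributes at most $1$ to the mean of $m$.

On any other ray, consecutive sets $R_{e,l}$ are separated by gaps of length at least $\rho\de^{1/2}/2$. Because $F\in\mathcal F_D$, at least $m(\omega)-D$ of these gaps are contained in $F$. They lie within $O(\rho)$ of some $\Gamma_e$, so $\sigma=V\gtrsim\lambda_2\de^b$ on them, by \eqref{tails}. Since $b\le1/4$,
$$\sigma(F)\gtrsim\lambda_2\,\rho\,\de^{3/4}\int(m(\omega)-D)_+\,d\omega,$$
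where the integral is over the non-exceptional rays. The set $\Omega$ has measure comparable to $\de$. Summing over the $N$ directions gives \eqref{claim}.

Suppose first that the second term in \eqref{claim} is the larger one. Then $\|G_l\|_{\ell^p(\nu)}^p\lesssim N^2\de^{1/4}\sigma(F)$, and so $\|TG_l\|_{\ell^p(\mu)}\lesssim\sigma(F)^{1/p}$.

Suppose instead that $\Phi\lesssim DN$. Let $Y$ be a set of $m$ lines. Two lines share at most one point, so with respect to counting measure
$$\|T\chi_Y\|_1=mN,\qquad\|T\chi_Y\|_2^2\le m(N+m),\qquad\|T\chi_Y\|_\infty\le N .$$
By H\"older's inequality there is $c_0>0$, which we take so small that $r(1/p+c_0)<1$, such that
$$\|T\chi_Y\|_{\ell^p(\mu)}\le N^\beta m^{1/p}\Big(\frac{N+m}{N^2}\Big)^{c_0}.$$
The set $\{e:\phi_e^{1/r}>t\}$ has at most $t^{-r}\Phi$ elements. Integrating over $0<t<1$, we obtain
$$\|T(\phi^{1/r})\|_{\ell^p(\mu)}\lesssim N^\beta(D/N)^{c_0}\Phi^{1/p}.$$
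Since $\lambda_2\de\ep\,2^{l(1-b)}\Phi\lesssim\sigma(F)$, it follows that
$$\|TG_l\|_{\ell^p(\mu)}\lesssim D^{c_0}N^{\beta-c_0}\sigma(F)^{1/p}.$$
Choosing $\beta<\min\{c,c_0,1\}$ proves \eqref{goal}, and with it the theorem.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, \emph{Averages in the plane over convex curves and maximal operators}, J. Analyse Math. \textbf{47} (1986), 69--85.

\bibitem{BD} J. Bourgain and C. Demeter, \emph{The proof of the $l^2$ decoupling conjecture}, Ann. of Math. \textbf{182} (2015), 351--389.

\bibitem{DV} J. Duoandikoetxea and L. Vega, \emph{Spherical means and weighted inequalities}, J. London Math. Soc. \textbf{53} (1996), 343--353.

\bibitem{FRS} M. Fraccaroli, J. Roos, and A. Seeger, \emph{Power weight inequalities for spherical maximal functions}, arXiv:2602.17613.

\bibitem{Hy} T. Hyt\"onen, \emph{The sharp weighted bound for general Calder\'on--Zygmund operators}, Ann. of Math. \textbf{175} (2012), 1473--1506.

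\bibitem{Ja} B. Jawerth, \emph{Weighted inequalities for maximal operators: linearization, localization and factorization}, Amer. J. Math. \textbf{108} (1986), 361--414.

\bibitem{La1} M. T. Lacey, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, II}, Duke Math. J. \textbf{163} (2014), 2821--2840.

\bibitem{La2} M. T. Lacey, \emph{Sparse bounds for spherical maximal functions}, J. Anal. Math. \textbf{139} (2019), 613--635.

\bibitem{LMPT} M. T. Lacey, K. Moen, C. P\'erez, and R. H. Torres, \emph{Sharp weighted bounds for fractional integral operators}, J. Funct. Anal. \textbf{259} (2010), 1073--1097.

\bibitem{LSSU} M. T. Lacey, E. Sawyer, C.-Y. Shen, and I. Uriarte-Tuero, \emph{Two-weight inequality for the Hilbert transform: a real variable characterization, I}, Duke Math. J. \textbf{163} (2014), 2795--2820.

\bibitem{MSS} G. Mockenhaupt, A. Seeger, and C. Sogge, \emph{Wave front sets, local smoothing and Bourgain's circular maximal theorem}, Ann. of Math. \textbf{136} (1992), 207--218.

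\bibitem{Mu} B. Muckenhoupt, \emph{Weighted norm inequalities for the Hardy maximal function}, Trans. Amer. Math. Soc. \textbf{165} (1972), 207--226.

\bibitem{NSW} A. Nagel, E. M. Stein, and S. Wainger, \emph{Differentiation in lacunary directions}, Proc. Nat. Acad. Sci. U.S.A. \textbf{75} (1978), 1060--1062.

\bibitem{Saw1} E. Sawyer, \emph{A two weight weak type inequality for fractional integrals}, Trans. Amer. Math. Soc. \textbf{281} (1984), 339--345.

\bibitem{Saw2} E. Sawyer, \emph{A characterization of two weight norm inequalities for fractional and Poisson integrals}, Trans. Amer. Math. Soc. \textbf{308} (1988), 533--545.

\bibitem{St} E. M. Stein, \emph{Maximal functions: spherical means}, Proc. Nat. Acad. Sci. U.S.A. \textbf{73} (1976), 2174--2175.

\bibitem{St2} E. M. Stein, \emph{Harmonic Analysis}, Princeton Univ. Press, Princeton, 1993.

\bibitem{T1} \emph{Two-weight $T1$ theorem for the Riesz transform}, preprint, arXiv:2612.32079.

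\end{thebibliography}
\end{document}
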